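\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tm}{\tilde m}
\newcommand{\txi}{\tilde\xi}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fully nonlinear mean field games with local coupling}
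\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study time dependent mean field games in which the agents control their diffusion, and possibly their jumps, as well as their drift, and pay a cost which depends on the pointwise value of the density. The Bellman equation is then fully nonlinear, and the Kolmogorov equation has merely measurable second order coefficients. Under the monotonicity condition of Lasry and Lions, we prove that the system has a weak solution, whose density is unique and whose value function is unique where the density is positive. The diffusion may degenerate, the Hamiltonian need not be differentiable, and congestion effects, which destroy the variational structure, are allowed. The dimension and the horizon are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe Nash equilibria in a continuum of identical agents. In most of the analytic literature, the agents choose their drift and undergo a given noise. If they also choose their volatility, the equilibrium is described by the system
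\begin{equation}\label{model}
\begin{cases}
-\partial_tu+H(t,x,m,Du,D^2u)=0,\\
\partial_tm-\sum_{i,j}\partial_{ij}(a_{ij}m)+\dive(bm)=0,\qquad -(b,a)\in\partial_{(p,X)}H(t,x,m,Du,D^2u),\\
m(0)=m_0,\qquad u(T)=u_T,
\end{cases}
\end{equation}
which we set in $(0,T)\times\Omega$, with $\Omega=\R^d/\mathbb Z^d$. An agent follows the dynamics $dY_t=b_t\,dt+\sqrt{2a_t}\,dB_t$ and minimizes
\[
\mathbb E\Big[\int_0^TL\big(t,Y_t,m(t,Y_t),b_t,a_t\big)\,dt+u_T(Y_T)\Big],
\]
and $H(t,x,m,p,X)$ is the supremum of $-b\cdot p-\tr(aX)-L$ over the admissible pairs $(b,a)$. The coupling is \emph{local}: the cost depends on the value of $m$ at the position of the agent. Two typical Hamiltonians are
\begin{equation}\label{examples}
-\inf_{\underline aI\le a\le\overline aI}\tr(aX)+\frac{|p|^2}2-F(m)
\qquad\hbox{and}\qquad
\frac{|p|^2+((\tr X)^-)^2}{2(1+m)^\gamma}-F(m),
\end{equation}
with $0\le\underline a<\overline a$ and $F$ increasing. The first one is not differentiable. The second one is degenerate, and for $\gamma>0$ it models congestion: moving and diffusing are both more expensive in a crowd.

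Fully nonlinear systems already appear in \cite{LL}, but the theory of weak solutions for local couplings has been built for diffusions which are not controlled. It is due to Porretta \cite{Po} in the uniformly parabolic case, to Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT} for degenerate variational problems, and to Achdou and Porretta \cite{AP} for uniformly parabolic problems with congestion. Gomes and Ucer \cite{GU} have recently treated first order systems with nonseparable Hamiltonians. Solutions in the weaker sense of Minty's variational inequality are constructed in \cite{FGT}, and their weak-strong uniqueness is studied in \cite{FGM}.

For controlled diffusions, the results we know are of two kinds. Those on the evolution problem, by Lacker \cite{La} and by Chowdhury, Jakobsen and Krupski \cite{CJK}, require couplings which are continuous for a weak topology on measures, and this excludes local ones. The others concern stationary problems. Ferreira and Gomes \cite{FG} obtain solutions in the sense of Minty, and Andrade and Pimentel \cite{AnP} study a variational class. Sales and Smears \cite{SS} prove existence for uniformly elliptic problems with nonseparable and nondifferentiable Hamiltonians, and uniqueness in the separable case. To our knowledge, the well-posedness of \eqref{model} with a local coupling has remained open, even for the first Hamiltonian in \eqref{examples} with $\underline a>0$ and a general increasing $F$.

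The obstacle is that both equations lose their regularizing effect. The density oscillates when the coefficient $a$ does, as the stationary solution $m=1/a$ shows in dimension one. The term $F(m)$ has too little summability for the $W^{2,p}$ theory, and the natural estimates only bound $D^2u$ as a measure. In particular, $u$ cannot be used as a test function in the Kolmogorov equation.

In this paper we prove the existence and uniqueness of weak solutions in two settings.
\begin{itemize}
\item In the first one, the agents choose in any finite dimensional closed convex family of L\'evy generators. The cost may be merely measurable in $(t,x)$, and the coupling may tend to infinity at any rate.
\item In the second one, the controlled diffusions depend on the state, and the coupling grows like $m^{q-1}$ with $q\ge2$.
\end{itemize}
No ellipticity is assumed in either case. We use strict monotonicity for existence as well as for uniqueness. We do not treat bounded couplings, terminal costs depending on $m$, or state dependent diffusions with $q<2$.

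The main tool is the \emph{crossed energy inequality} of Achdou and Porretta \cite[Section 5]{AP}. They test the Bellman inequality of one solution with the mollified density of another, and bound the cross terms, which are not known to be integrable, by exchanging the two solutions and adding. We also follow them in combining this inequality with the energy identity and Young measures, which they do for the terminal cost. Two changes are needed. First, their argument relies on the superlinear growth of $H$ in $Du$, which has no analogue for $D^2u$. We replace it by a pointwise inequality obtained by interpolating between two controls (Lemma \ref{point}). Second, we have no compactness at all, so we prove the crossed inequality for Young measures in the whole cylinder. This lets us use a simple Galerkin scheme, which requires no regularity theory.

Section 2 lists the assumptions, and Section 3 contains the notion of solution and the results. Section 4 introduces the approximate problems, Section 5 proves the crossed inequality, and Section 6 concludes the proofs for constant coefficients. State dependent diffusions are the subject of Section 7.

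\section{Running assumptions}

We set $Q_T=(0,T)\times\Omega$. The controls range over a closed convex set $\A\subset\R^N$ with nonempty interior, such that $0\in\A$. The control $\zeta$ produces the generator
\[
\cL_\zeta=\cL_0+\zeta\cdot\D,\qquad \D=(\D_1,\dots,\D_N),
\]
where $\cL_0$ and the $\D_i$ are linear operators acting in $x$. Given a running cost $L$, we set
\[
H(t,x,m,P)=\sup_{\zeta\in\A}\{-\zeta\cdot P-L(t,x,m,\zeta)\},
\]
and we consider the system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\cL_0u+H(t,x,m,\D u)=0,\\
\partial_tm-\cL_0^*m-\sum_i\D_i^*(m\xi_i)=0,\qquad -\xi\in\partial_PH(t,x,m,\D u),\\
m(0)=m_0,\qquad u(T)=u_T.
\end{cases}
\end{equation}
System \eqref{model} corresponds to $\D=(D,D^2)$. Writing the Kolmogorov equation with a subdifferential is an idea of Osborne and Smears \cite{OS}. We assume that $u_T\in C^2(\Omega)$ and that $m_0\in L^\infty(\Omega)$ is a probability density. The variables $(t,x)$ will often be omitted.

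The cost $L$ is measurable in $(t,x)$, continuous in $(m,\zeta)\in[0,\infty)\times\A$ and convex in $\zeta$. Its growth is measured by
\[
W(m,\zeta)=\sum_{i=1}^N(1+m)^{\gamma_i}|\zeta_i|^{s_i},\qquad \Lambda(m,\zeta)=W(m,\zeta)+f(m),
\]
where $f:[0,\infty)\to[1,\infty)$ is continuous and nondecreasing, and
\begin{equation}\label{expo}
s_i>1,\qquad 0\le\gamma_i\le s_i,\qquad
\lim_{m\to\infty}f(m)=\infty,\qquad \lim_{m\to\infty}\frac{(1+m)^{\gamma_i}}{mf(m)}=0.
\end{equation}
The last condition is automatic when $\gamma_i\le1$. We assume that, for some $c,C>0$,
\begin{equation}\label{growth}
c\,\Lambda(m,\zeta)-C\le L(t,x,m,\zeta)\le C\,\Lambda(m,\zeta).
\end{equation}
Then $H$ is finite and continuous in $(m,P)$, and $-\xi\in\partial_PH(m,P)$ means that $\xi$ minimizes $\zeta\cdot P+L(m,\zeta)$ over $\A$.

Next comes the monotonicity condition of Lasry and Lions. For every $(t,x)$, whenever $m\ne\tm$, $-\xi\in\partial_PH(m,P)$ and $-\txi\in\partial_PH(\tm,\tilde P)$, we require
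\begin{equation}\label{mono}
(\tm-m)\big(H(m,P)-H(\tm,\tilde P)\big)+(\tm\txi-m\xi)\cdot(P-\tilde P)>0.
\end{equation}

Finally, the generators satisfy one of the following two assumptions.

\medskip
\noindent{\bf (A) Constant coefficients.} For each $\zeta\in\A$,
\[
\cL_\zeta\phi=b_\zeta\cdot D\phi+\tr(a_\zeta D^2\phi)
+\int_{\R^d}\big(\phi(\cdot+y)-\phi-\mathbf 1_{|y|\le1}\,y\cdot D\phi\big)J_\zeta(dy),
\]
with a constant vector $b_\zeta$, a constant matrix $a_\zeta\ge0$, and a measure $J_\zeta\ge0$ which integrates $\min(1,|y|^2)$.

\medskip
\noindent{\bf (B) Variable coefficients.} For each $\zeta\in\A$, $\cL_\zeta\phi=b_\zeta(x)\cdot D\phi+\tr(a_\zeta(x)D^2\phi)$ with $a_\zeta\ge0$. Moreover:
\begin{itemize}
\item there are affinely independent $\zeta^0,\dots,\zeta^N\in\A$ such that $b_{\zeta^j}\in C^1$ and $a_{\zeta^j}=\sigma_j\sigma_j^T$ with $\sigma_j\in C^2$;
\item for each $i$, either $\D_i$ has constant coefficients or $\zeta_i$ is bounded on $\A$;
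\item $f(m)=(1+m)^{q-1}$ with $q\ge2$, and $\gamma_i\le q-1$ for all $i$.
\end{itemize}

In both cases $\cL_\zeta1=0$, and $\cL_\zeta$ and $\cL_\zeta^*$ are bounded from $C^2(\Omega)$ to $L^\infty(\Omega)$. For $\zeta\in\A$, smooth $\phi_1,\phi_2$ and smooth convex $\Phi$, we also have
\begin{equation}\label{jensen}
\cL_\zeta\Phi(\phi_1,\phi_2)\ge\partial_1\Phi\;\cL_\zeta\phi_1+\partial_2\Phi\;\cL_\zeta\phi_2 .
\end{equation}

\begin{remark}\rm
Let $F(t,x,m)$ be strictly increasing in $m$. A separable cost $L_0(t,x,\zeta)+F(t,x,m)$ satisfies \eqref{mono}, by convexity. So does the congestion cost
\[
L=\sum_j\frac1{s_j}(1+m)^{\gamma_j}|\zeta^{(j)}|^{s_j}+F(t,x,m),\qquad 0\le\gamma_j\le\frac{4(s_j-1)}{s_j},
\]
where the $\zeta^{(j)}$ are blocks of coordinates, for every $\A$.

Indeed, the constraint $\zeta\in\A$ adds a normal vector to $-P$, which only increases the left-hand side of \eqref{mono}. Without constraint, that expression is $(m-\tm)(F(m)-F(\tm))$ plus one term for each block. A block has the Hamiltonian $|P|^\beta/(\beta(1+m)^\alpha)$, with $\beta=s_j/(s_j-1)$ and $\alpha=\gamma_j/(s_j-1)$. Its term is nonnegative under Lions' condition $\alpha\le4(\beta-1)/\beta$ (see \cite{Li} and \cite[Section 1]{AP}), which is the stated bound on $\gamma_j$. Note that $4(s_j-1)/s_j\le s_j$.

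Thus (A) covers both examples in \eqref{examples}, the second one for $\gamma\le2$ and $(1+m)^\gamma=o(mF(m))$. Assumption (B) covers, for instance,
\[
-\partial_tu+\max_{0\le j\le n}\big\{-\tr(\sigma_j\sigma_j^T(x)D^2u)-b_j(x)\cdot Du-\ell_j(t,x)\big\}+\tfrac12|Du|^2=m^{q-1},
\]
with bounded measurable $\ell_j$ and possibly degenerate $\sigma_j$. Here $\A$ is the product of $\R^d$ and a simplex.
\end{remark}

\section{Main results}

\subsection{Case of constant coefficients}
Under (A), let $\U$ be the set of functions in $L^\infty(0,T;L^1(\Omega))$ which are bounded below.

\begin{definition}\label{weak}
A weak solution of \eqref{MFG} is a triple $(u,m,\xi)$, with $m:Q_T\to[0,\infty)$ and $\xi:Q_T\to\A$ measurable, such that:

(i) $u\in\U$ and $m\Lambda(m,\xi)\in L^1(Q_T)$.

(ii) For every $\zeta\in\A$ and every nonnegative $\phi\in C_c^\infty((0,T]\times\Omega)$,
\[
\iq u\,(\partial_t\phi-\cL_\zeta^*\phi)\le\iq L(m,\zeta)\,\phi+\io u_T\,\phi(T).
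\]

(iii) The distributions $\partial_tu+\cL_0u$ and $\D u$ are finite measures in $Q_T$, and the densities $\lambda$ and $P$ of their absolutely continuous parts satisfy
\[
\lambda=H(m,P),\qquad-\xi\in\partial_PH(m,P)\qquad\hbox{a.e. in }\{m>0\}.
\]

(iv) For every $\phi\in C^\infty([0,T]\times\Omega)$ with $\phi(T)=0$,
\[
\iq m\,(\partial_t\phi+\cL_\xi\phi)+\io m_0\,\phi(0)=0 .
\]

(v) The energy identity holds:
\[
\io m_0\,u(0)=\iq m\,L(m,\xi)+\io u_T\,dm(T).
\]
\end{definition}

Here $\cL_\xi\phi=\cL_0\phi+\xi\cdot\D\phi$. By (iv), $m$ is weakly continuous in time as a probability measure, and $\io u_T\,dm(T)=\io u_Tm_0+\iq m\,\cL_\xi u_T$. The trace $u(0)\in L^1(\Omega)$ is given by Lemma \ref{sub} below.

Condition (ii) says that $u$ is a subsolution of the Bellman equation in the whole cylinder, and (iii) that it is a solution where agents are present. As in \cite{CGPT,AP}, condition (v) replaces the statement that $m$ does not charge the singular parts of the derivatives of $u$. Classical solutions are weak solutions.

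\begin{theorem}\label{thmA}
Assume \eqref{expo}--\eqref{mono} and (A). Then \eqref{MFG} has a weak solution. If $(u,m,\xi)$ and $(\tilde u,\tm,\txi)$ are two weak solutions, then $m=\tm$ a.e. in $Q_T$ and $u=\tilde u$ a.e. in $\{m>0\}$. If $L$ is strictly convex in $\zeta$, then also $\xi=\txi$ a.e. in $\{m>0\}$.
\end{theorem}

The next statement, which applies in particular to separable costs, confirms that weak solutions are equilibria.

\begin{prop}\label{nash}
Assume in addition that $\gamma_i=0$ for all $i$, and let $(u,m,\xi)$ be a weak solution. If $(\tm,\txi)$ satisfies (iv), with $\tm\ge0$, $\txi\in\A$ and $\tm\Lambda(\tm,\txi)\in L^1(Q_T)$, then
\[
\iq m\,L(m,\xi)+\io u_T\,dm(T)\le\iq\tm\,L(m,\txi)+\io u_T\,d\tm(T).
\]
\end{prop}

\subsection{Case of variable coefficients}
Under (B), we set $p=q/(q-1)\in(1,2]$. We let $\U$ be the set of functions $v\in L^\infty(0,T;L^p(\Omega))$ which are bounded below and satisfy $\sigma_j^TDv\in L^p(Q_T)$ for $j=0,\dots,N$. Definition \ref{weak} is otherwise unchanged.

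\begin{theorem}\label{thmB}
Theorem \ref{thmA} and Proposition \ref{nash} remain true if (A) is replaced by (B).
\end{theorem}

\section{Constant coefficients: approximations of (\ref{MFG})}

Assumption (A) is in force in Sections 4 to 6. Replace $u$ by $u-u_T+K(T-t)$ and $L$ by $L+\cL_\zeta u_T+K$. This preserves the assumptions and all the statements. Taking $K$ large, we may thus suppose that
\begin{equation}\label{norm}
u_T=0,\qquad c\,\Lambda\le L\le C\,\Lambda .
\end{equation}
Functions on $Q_T$ are extended by zero for $t>T$. Condition (ii) then reads $\partial_tu+\cL_\zeta u\ge-L(m,\zeta)\mathbf 1_{t<T}$ in $(0,\infty)\times\Omega$.

We identify $G=(\lambda,P)\in\R\times\R^N$ with the affine function $G(\zeta)=\lambda+\zeta\cdot P$. A \emph{subsolution} is a pair $(v,\Gamma)\in\U\times L^1(Q_T;\R^{1+N})$ such that
\[
\partial_tv+\cL_\zeta v\ge\Gamma(\zeta)\quad\hbox{in the sense of distributions in }(0,\infty)\times\Omega,\quad\hbox{for all }\zeta\in\A .
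\]
Let $\kappa_\delta$ be even mollifiers in $x$, and let $\eta_\tau$ be mollifiers compactly supported in $(0,\tau)$. We write $g_\delta=\kappa_\delta\star g$ and $g_{\delta,\tau}(t)=\int\eta_\tau(s)g_\delta(t+s)\,ds$. If $(v,\Gamma)$ is a subsolution, then $v_{\delta,\tau}$ is smooth, vanishes for $t\ge T$, and satisfies
\begin{equation}\label{reg}
\partial_tv_{\delta,\tau}+\cL_\zeta v_{\delta,\tau}\ge\Gamma_{\delta,\tau}(\zeta)\qquad\hbox{at every point, for all }\zeta\in\A .
\end{equation}
We denote by $\T_t$ the semigroup generated by $\cL_0$. It acts by convolution with probability measures and is strongly continuous on $L^1(\Omega)$.

\begin{lemma}\label{sub}
(a) Let $v\in\U$ satisfy $\partial_tv+\cL_\zeta v\ge g_\zeta$ in $(0,\infty)\times\Omega$ for every $\zeta\in\A$, with $g_\zeta\in L^1(Q_T)$. Then $\partial_tv+\cL_0v$ and $\D v$ are finite measures. If $G_v$ denotes the pair of their densities, then $(v,G_v)$ is a subsolution and $G_v(\zeta)\ge g_\zeta$ a.e.

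(b) If $(v,\Gamma)$ is a subsolution, then
\begin{equation}\label{duhamel}
v(t)\le\int_t^T\T_{s-t}\big(\Gamma(0)^-(s)\big)\,ds\qquad\hbox{a.e.},
\end{equation}
and $v(t)$ has an essential weak limit $v(0)$ in $L^1(\Omega)$ as $t\downarrow0$.

(c) If $(v,\Gamma)$ and $(v',\Gamma')$ are subsolutions, so is $(\max(v,v'),\vartheta\Gamma+(1-\vartheta)\Gamma')$ for some measurable $\vartheta:Q_T\to[0,1]$.
\end{lemma}

\begin{proof}
(a) The distribution $\partial_tv+\cL_\zeta v-g_\zeta$ is a nonnegative measure. Testing it with cut-off functions of $t$ shows that it is finite. We use this for $N+1$ affinely independent values of $\zeta$ to get the first claim. The others follow from the Lebesgue decomposition, since the singular part of $\partial_tv+\cL_\zeta v$ is nonnegative.

(b) Apply Duhamel's formula to \eqref{reg} with $\zeta=0$, and let $\delta,\tau\to0$. The right-hand side of \eqref{duhamel} belongs to $C([0,T];L^1(\Omega))$, so the functions $v(t)$ are equi-integrable. For smooth $\psi\ge0$, the function $t\mapsto\io v(t)\psi$ is bounded and its derivative is bounded below by an integrable function. It therefore has a limit at $0$.

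(c) Let $\Phi_\eps(a,b)=\frac12\big(a+b+\sqrt{(a-b)^2+\eps^2}-\eps\big)$. This function is convex, and its partial derivatives are nonnegative with sum $1$. By \eqref{jensen} and \eqref{reg},
\[
(\partial_t+\cL_\zeta)\Phi_\eps(v_{\delta,\tau},v'_{\delta,\tau})\ge\partial_1\Phi_\eps\,\Gamma_{\delta,\tau}(\zeta)+\partial_2\Phi_\eps\,\Gamma'_{\delta,\tau}(\zeta).
\]
Let $\delta,\tau\to0$ and then $\eps\to0$. We obtain the claim with $\vartheta=\mathbf 1_{v>v'}+\frac12\mathbf 1_{v=v'}$.
\end{proof}

Let $\cO(t,x)$ be the closed set of the \emph{optimal states} $(m,\xi,G)\in[0,\infty)\times\A\times\R^{1+N}$, defined by
\[
G+L(t,x,m,\cdot)\ge0\ \hbox{ on }\A,\qquad m\,\big(G(\xi)+L(t,x,m,\xi)\big)=0 .
\]
For $m>0$, this means that $\lambda=H(m,P)$ and $-\xi\in\partial_PH(m,P)$. For $m=0$, it means that $\lambda\ge H(0,P)$. By Lemma \ref{sub}, a weak solution satisfies $(m,\xi,G_u)\in\cO$ a.e. For two states in the same set $\cO(t,x)$, we put
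\begin{equation}\label{E}
E=\tm\big(G(\txi)+L(\tm,\txi)\big)+m\big(\tilde G(\xi)+L(m,\xi)\big).
\end{equation}
If $m=\tm$, both terms are nonnegative. In general, $E=(\tm-m)(\lambda-\tilde\lambda)+(\tm\txi-m\xi)\cdot(P-\tilde P)$. Hence \eqref{mono} gives
\begin{equation}\label{Epos}
E\ge0,\qquad\hbox{and}\qquad E>0\ \hbox{ if }m\ne\tm .
\end{equation}
We shall use throughout the notation
\[
h=h(m,\xi)=W(m,\xi)\mathbf 1_{m>0},\qquad e=e(m,\xi)=m\,\Lambda(m,\xi),\qquad \underline s=\min_is_i>1 .
\]

\begin{lemma}\label{coerc}
There are $c_1,C>0$ such that every $(m,\xi,G)\in\cO(t,x)$ satisfies
\[
G(\zeta)\ge c_1h-C\Lambda(m,\zeta)\qquad\hbox{for all }\zeta\in\A .
\]
\end{lemma}

\begin{proof}
This is clear if $m=0$. If $m>0$, then $G(\xi)=-L(m,\xi)\le-ch$. For $\theta\in(0,1)$ we get
\[
(1-\theta)G(\zeta)=G(\theta\xi+(1-\theta)\zeta)-\theta G(\xi)\ge(c\theta-C\theta^{\underline s})h-C\Lambda(m,\zeta),
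\]
and it is enough to fix $\theta$ small.
\end{proof}

We now define the approximations. The Bellman equation determines $m$ in terms of the derivatives of $u$, so the system reduces to a single equation for $u$. This elimination is due to Lions \cite{Li} in the first order case; see also \cite{Mu}. We solve the reduced equation by a Galerkin method. As such a scheme has no maximum principle, we impose the lower bound on $u$ as a constraint.

Let $U_k$ be the space of the functions which vanish at $t=T$, are polynomials of degree at most $k$ in $t$, and are trigonometric polynomials of degree at most $k$ in $x$. We set
\[
\F_{m,\xi}(\phi)=\iq m\,(\partial_t\phi+\cL_\xi\phi)+\io m_0\,\phi(0).
\]

\begin{lemma}\label{galerkin}
For each $k\ge1$ there are $u^k\in U_k$, with $u^k\ge-1$, and bounded measurable $m^k,\xi^k$ such that $(m^k,\xi^k,G_{u^k})\in\cO$ a.e. and
\begin{equation}\label{VI}
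\F_{m^k,\xi^k}(v-u^k)\le0\qquad\hbox{for all }v\in U_k\hbox{ with }v\ge-1 .
\end{equation}
The integrals $\iq e(m^k,\xi^k)$ are bounded, and the family $\{u^k(t):k\ge1,\ t\in[0,T]\}$ is bounded and equi-integrable in $L^1(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{mono} with $P=\tilde P$, the function $H$ is strictly decreasing in $m$. By \eqref{norm}, it tends to $-\infty$ as $m\to\infty$, uniformly in $(t,x)$ and for bounded $P$. For $G=(\lambda,P)$, let $\mathbf m(t,x,G)$ be the least $m\ge0$ such that $H(t,x,m,P)\le\lambda$. This function is measurable in $(t,x)$, continuous in $G$, and bounded when $G$ is bounded.

Given $v\in U_k$, put $m=\mathbf m(\cdot,G_v)$. Let $\mathcal R(v)\subset U_k^*$ be the set of the forms $\F_{m,\xi}$, where $\xi$ is any measurable function which minimizes $G_v+L(m,\cdot)$ over $\A$ a.e. For such a $\xi$, we have $(m,\xi,G_v)\in\cO$ a.e. The minimizers are uniformly bounded when $v$ is bounded, and $\mathcal R(v)$ is nonempty and convex.

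The graph of $\mathcal R$ is closed. Indeed, if $v_j\to v$, then $m_j\to m$ boundedly and a.e., and along a subsequence $\xi_j\rightharpoonup\xi$ weakly-$*$ in $L^\infty$. Since $L(m_j,\xi_j)-L(m,\xi_j)\to0$ in $L^1$ and $L$ is convex in $\zeta$, the limit $\xi$ minimizes $\iq[G_v(\xi)+L(m,\xi)]$. It is then a minimizer a.e.

Let $\mathcal C_R=\{v\in U_k:v\ge-1,\ \|v\|_{L^1}\le R\}$. Kakutani's theorem, applied to the map $(v,\F)\mapsto\operatorname{argmax}_{\mathcal C_R}\F\times\mathcal R(v)$, gives $u\in\mathcal C_R$ and $\F_{m,\xi}\in\mathcal R(u)$ such that $\F_{m,\xi}(v-u)\le0$ for all $v\in\mathcal C_R$. Since $mG_u(\xi)=-mL(m,\xi)$, the choice $v=0$ yields
\begin{equation}\label{apriori}
c\iq e\le\iq mL(m,\xi)\le\io m_0\,u(0).
\end{equation}
For every $K>0$ we have $G_u(0)\ge-Cf(m)\ge-Cf(K)-Ce/K$. Thus \eqref{duhamel} gives, for all $t$,
\begin{equation}\label{upper}
-1\le u(t)\le CTf(K)+\frac CK\int_t^T\T_{s-t}\,e(s)\,ds .
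\end{equation}
Inserting this in \eqref{apriori} with $K$ large, we bound $\iq e$ independently of $k$ and $R$. Then \eqref{upper}, with $K$ arbitrary, gives the boundedness and the equi-integrability of $u(t)$. In particular $\|u\|_{L^1}<R$ for $R$ large, and \eqref{VI} follows by convexity.
\end{proof}

We recall the fundamental theorem on Young measures \cite{Ba,Pe}. If $z^k$ is bounded in $L^1(Q_T;\R^n)$, there are a subsequence and a measurable family of probability measures $\pi_{t,x}$ with the following properties. Write $\av\Psi=\int\Psi(t,x,z)\,d\pi_{t,x}(z)$ for a Carath\'eodory function $\Psi$.
\begin{itemize}
\item If $\Psi(\cdot,z^k)$ is bounded in $L^1$ and equi-integrable, it converges weakly to $\av\Psi$.
\item If only its negative part is, then $\liminf\iq\Psi(\cdot,z^k)\ge\iq\av\Psi$.
\end{itemize}

The limit of the scheme is at first a solution in the following sense. The measure $\mu$ is the multiplier of the constraint $u^k\ge-1$, and acts as a source of agents.

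\begin{definition}\label{relaxed}
A relaxed solution is a triple $(u,\pi,\mu)$, where $\pi_{t,x}$ is a measurable family of probability measures on $\cO(t,x)$ and $\mu\ge0$ is a finite measure on $[0,T)\times\Omega$, such that $\av{e+|G|}\in L^1(Q_T)$, the pair $(u,\av G)$ is a subsolution, and
\begin{equation}\label{source}
\iq\av{m(\partial_t\phi+\cL_\xi\phi)}+\io m_0\,\phi(0)=-\int\phi\,d\mu
\end{equation}
for every smooth $\phi$ with $\phi(T)=0$.
\end{definition}

We write $M=\av m$, $\sh=\av h$, $\se=\av e$, and $|\mu|$ for the mass of $\mu$. Test functions of $t$ alone give $\io M(t)\le1+|\mu|$. Lemma \ref{coerc} with $\zeta=0$ gives $\sh\in L^1(Q_T)$. A weak solution is a relaxed solution with $\mu=0$ and $\pi$ the Dirac mass at $(m,\xi,G_u)$.

\begin{prop}\label{limit}
There is a relaxed solution $(u,\pi,\mu)$ such that $u\ge-1$ and
\begin{equation}\label{enineq}
\iq\av{mL(m,\xi)}+|\mu|\le\io m_0\,u(0).
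\end{equation}
\end{prop}

\begin{proof}
Write $G^k=G_{u^k}$, and redefine $\xi^k=0$ where $m^k=0$. By \eqref{expo} and the bound on $\iq e$, the sequences $m^k$, $f(m^k)$ and $(1+m^k)^{\gamma_i}$ are equi-integrable. So is $m^k\xi^k$, because $m|\xi_i|\le Km+K^{1-s_i}e$ for all $K>0$.

For fixed $\zeta\in\A$, the negative part of $G^k(\zeta)$ is at most $C\Lambda(m^k,\zeta)$, so it is equi-integrable. Moreover
\begin{equation}\label{mean}
\iq G^k(\zeta)=-\io u^k(0)\le1 .
\end{equation}
Using $N+1$ affinely independent controls, we see that $G^k$ is bounded in $L^1$. By Lemma \ref{coerc}, so is $\xi^k$.

Along a subsequence, $(m^k,\xi^k,G^k)$ generates a Young measure $\pi$. It is carried by $\cO(t,x)$, which is the zero set of a bounded nonnegative Carath\'eodory function, and $\av{e+|G|}\in L^1$. We may also assume that $u^k\rightharpoonup u$ in $L^1(Q_T)$ and $u^k(0)\rightharpoonup u^\sharp$ in $L^1(\Omega)$. Then $u\in\U$ and $u\ge-1$. Passing to the lower limit in $\iq G^k(\zeta)\phi$, with $\phi\ge0$, shows that $(u,\av G)$ is a subsolution.

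Let $\psi\ge0$ be smooth. Multiplying $G^k(0)\ge-Cf(m^k)$ by $\psi(x)(1-t/\tau)^+$, we get
\[
\io\psi\,u^k(0)\le\frac1\tau\int_0^\tau\!\!\io\psi\,u^k+C_\psi\int_0^\tau\!\!\io\big(|u^k|+f(m^k)\big).
\]
Letting $k\to\infty$ and then $\tau\to0$, we find $u^\sharp\le u(0)$.

Let $\F(\phi)$ be the left-hand side of \eqref{source}. It is the limit of $\F_{m^k,\xi^k}(\phi)$. Taking $v=u^k+\phi$ in \eqref{VI}, we get $\F(\phi)\le0$ for all nonnegative $\phi\in\bigcup_kU_k$. This extends to every smooth $\phi\ge0$ with $\phi(T)=0$: write $\phi=(T-t)\psi$ and approximate $\psi$ from above in $C^2$. Hence \eqref{source} holds for a Radon measure $\mu\ge0$ on $[0,T)\times\Omega$, first when $\phi$ vanishes near $t=T$, and then in general by a cut-off in time.

Finally, take $v=-\chi_j$ in \eqref{VI}, where $\chi_j=1-(t/T)^j$ and $j\le k$. This gives
\[
\iq m^kL(m^k,\xi^k)-\F_{m^k,\xi^k}(\chi_j)\le\io m_0\,u^k(0).
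\]
In the limit, $\iq\av{mL}+\int\chi_j\,d\mu\le\io m_0u(0)$. Letting $j\to\infty$ shows that $\mu$ is finite and proves \eqref{enineq}.
\end{proof}

\section{Crossed energy inequality}

We have to bound $\tm G(\txi)$ from below when $G$ and $(\tm,\txi)$ come from different points. The obvious bound $-C\tm\Lambda(m,\txi)$ is useless in the presence of congestion, since nothing controls the product $\tm(1+m)^{\gamma_i}|\txi_i|^{s_i}$. The next lemma trades it for the cross term $m\tilde h$, with a small coefficient, and gains the symmetric term $\tm h$.

\begin{lemma}\label{point}
For every $\eps>0$ there is $C_\eps$ with the following property. If $(m,\xi,G)\in\cO(t,x)$ for some $(t,x)$, and if $\tm\ge0$ and $\txi\in\A$, then
\[
\tm\,G(\txi)\ge c_1\,\tm h-\eps\,m\tilde h-C_\eps(e+\tilde e),
\]
where $\tilde h=h(\tm,\txi)$, $\tilde e=e(\tm,\txi)$, and $c_1$ is the constant of Lemma \ref{coerc}.
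\end{lemma}

\begin{proof}
The case $\tm=0$ is trivial. If $\tm\ge m$, then $\tm\Lambda(m,\txi)\le\tilde e$, and Lemma \ref{coerc} gives the result.

Let $0<\tm<m$, so that $\tm h\le e$. For $\theta\in(0,1]$, put $r=\theta\tm/m$. Since $G(\xi)\le0$,
\[
rG(\txi)\ge G\big((1-r)\xi+r\txi\big)\ge-C\big(\Lambda(m,\xi)+W(m,r\txi)\big).
\]
We have $\tm/m\le(1+\tm)/(1+m)\le1$ and $\gamma_i\le s_i$. Hence
\[
(1+m)^{\gamma_i}(\tm/m)^{s_i}\le(1+\tm)^{\gamma_i},\qquad\hbox{and so}\qquad W(m,r\txi)\le\theta^{\underline s}\,\tilde h .
\]
Multiplying by $m/\theta$, we obtain $\tm G(\txi)\ge-Ce/\theta-C\theta^{\underline s-1}m\tilde h$. It remains to choose $\theta$ small.
\end{proof}

In the next statement, brackets around variables with a tilde are averages with respect to $\tilde\pi$.

\begin{lemma}\label{cross}
Let $(u,\pi,\mu)$ and $(\tilde u,\tilde\pi,\tilde\mu)$ be relaxed solutions. Let $(v,\Gamma)$ be a subsolution such that, a.e. in $Q_T$,
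\begin{equation}\label{above}
\Gamma(\zeta)\ge\min\big\{0,\av G(\zeta),\av{\tilde G}(\zeta)\big\}\qquad\hbox{for all }\zeta\in\A .
\end{equation}
Then $\tilde Mv$ and $\av{\tm\Gamma(\txi)}$ belong to $L^1(Q_T)$, and for every smooth $\chi:[0,T]\to[0,\infty)$,
\begin{equation}\label{crossed}
\chi(0)\io m_0\,v(0)+\iq\Big(\chi'\tilde Mv+\chi\,\av{\tm\Gamma(\txi)}\Big)\le\|v^-\|_\infty\int\chi\,d\tilde\mu .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. The regularized inequality.}
Let $(v,\Gamma)$ be any subsolution. We take $\phi=\chi v_{\delta,\tau}$ in \eqref{source}, written for $\tilde\pi$, and we use \eqref{reg} with $\zeta=\txi$. This gives
\begin{equation}\label{step1}
\chi(0)\io m_0\,v_{\delta,\tau}(0)+\iq\Big(\chi'\tilde Mv_{\delta,\tau}+\chi\,\av{\tm\Gamma_{\delta,\tau}(\txi)}\Big)\le\|v^-\|_\infty\int\chi\,d\tilde\mu .
\end{equation}

{\bf Step 2. The cross terms are bounded.}
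Integrate Lemma \ref{point} with respect to $\pi$ and mollify, keeping $(\tm,\txi)$ fixed. Then integrate with respect to $\tilde\pi$. We get
\[
\av{\tm\,\av G_{\delta,\tau}(\txi)}\ge c_1\tilde M\sh_{\delta,\tau}-\eps M_{\delta,\tau}\tilde\sh-C_\eps(\se_{\delta,\tau}+\tilde\se).
\]
We insert this in \eqref{step1}, with $(v,\Gamma)=(u,\av G)$ and $\chi=1$. For fixed $\delta$, the functions $M_\delta$ and $\tilde M_\delta$ are bounded, because the masses of $M(t)$ and $\tilde M(t)$ are. Since $\sh,\tilde\sh\in L^1$ and $\kappa_\delta$ is even, we can let $\tau\to0$ and obtain
\[
c_1\iq\tilde M_\delta\,\sh\le C_\eps+\eps\iq M_\delta\,\tilde\sh ,
\]
where both integrals are finite and $C_\eps$ does not depend on $\delta$. Exchange the two relaxed solutions, add, and take $\eps=c_1/2$. This bounds $\iq M_\delta\tilde\sh$ uniformly in $\delta$. The same argument, with both solutions equal to $(\tilde u,\tilde\pi,\tilde\mu)$, bounds $\iq\tilde M_\delta\tilde\sh$.

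We can therefore choose $\delta_j,\tau_j\to0$ such that, writing $g_j=g_{\delta_j,\tau_j}$,
\begin{equation}\label{step2}
\sup_j\iq(M+\tilde M)_j\,\tilde\sh<\infty .
\end{equation}
We may assume that all the mollifications below converge a.e. and in $L^1$. By Fatou's lemma, $(M+\tilde M)\tilde\sh\in L^1(Q_T)$.

{\bf Step 3. Passage to the limit.}
By \eqref{above} and Lemma \ref{point}, we have a.e., for all $\rho\ge0$ and $\zeta\in\A$,
\begin{equation}\label{lower}
\rho\,\Gamma(\zeta)\ge-\eps(M+\tilde M)\,h(\rho,\zeta)-C_\eps\big(\se+\tilde\se+e(\rho,\zeta)\big).
\end{equation}
Mollifying, and integrating in $(\rho,\zeta)$ with respect to $\tilde\pi$, we find
\[
\av{\tm\Gamma_j(\txi)}+\eps(M+\tilde M)_j\,\tilde\sh+C_\eps\big((\se+\tilde\se)_j+\tilde\se\big)\ge0 .
\]
The last term converges in $L^1$. Hence the negative part of $\av{\tm\Gamma(\txi)}$ is integrable, and Fatou's lemma and \eqref{step2} yield
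\[
\iq\chi\av{\tm\Gamma(\txi)}\le\liminf_j\iq\chi\av{\tm\Gamma_j(\txi)}+C\eps ,
\]
where $C$ does not depend on $\eps$. We then let $\eps\to0$.

Next, \eqref{lower} with $\zeta=0$ and \eqref{duhamel} give
\[
\rho\,v\le Z+C\rho f(\rho),\qquad\hbox{where}\quad Z(t)=C\int_t^T\T_{s-t}(\se+\tilde\se)(s)\,ds\in L^1(Q_T).
\]
Thus $-C\tilde M\le\tilde Mv_j\le Z_j+C\tilde\se$, and $\tilde Mv_j\to\tilde Mv$ in $L^1$ by Vitali's theorem.

Finally, $\io m_0v_j(0)\to\io m_0v(0)$. Indeed, $v(t)\rightharpoonup v(0)$ in $L^1$, while $\kappa_\delta\star m_0\to m_0$ boundedly and in measure. So \eqref{step1} implies \eqref{crossed}. The choice $\chi=1$ shows that the positive part of $\av{\tm\Gamma(\txi)}$ is integrable too.
\end{proof}

\section{Existence and uniqueness for constant coefficients}

\begin{prop}\label{exist}
Problem \eqref{MFG} has a weak solution.
\end{prop}

\begin{proof}
Let $(u,\pi,\mu)$ be given by Proposition \ref{limit}. By Lemma \ref{sub}(a), used for a countable dense set of controls, $(u,G_u)$ is a subsolution and $G_u\ge\av G$ on $\A$ a.e.

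{\bf Step 1. The density does not oscillate.}
Apply Lemma \ref{cross} with both relaxed solutions equal to $(u,\pi,\mu)$, with $(v,\Gamma)=(u,G_u)$ and with $\chi=1$. Since $u\ge-1$,
\begin{equation}\label{self}
\io m_0\,u(0)+\iq\av{mG_u(\xi)}\le|\mu| .
\end{equation}
Together with \eqref{enineq}, this gives $\iq\av{m(L(m,\xi)+G_u(\xi))}\le0$. On the other hand, by \eqref{E}, at a.e. point,
\[
\av{m(L(m,\xi)+G_u(\xi))}=\frac12\iint E\,d\pi\,d\pi+\av{m\,(G_u-\av G)(\xi)},
\]
and both terms on the right are nonnegative. Hence
\begin{equation}\label{zero}
\av{m(L(m,\xi)+G_u(\xi))}=0\qquad\hbox{and}\qquad\iint E\,d\pi\,d\pi=0\qquad\hbox{a.e.}
\end{equation}
By \eqref{Epos}, $m=M(t,x)$ for $\pi_{t,x}$-almost every state.

{\bf Step 2. The averaged control is optimal.}
Put $\bar\xi=\av\xi\in\A$ where $M>0$, and $\bar\xi=0$ elsewhere. We have $G_u\ge\av G\ge-L(M,\cdot)$ on $\A$. By Jensen's inequality and \eqref{zero},
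\[
0\le M\big(L(M,\bar\xi)+G_u(\bar\xi)\big)\le\av{m(L(m,\xi)+G_u(\xi))}=0 .
\]
So $(M,\bar\xi,G_u)\in\cO$ a.e. and $ML(M,\bar\xi)=\av{mL(m,\xi)}$. The Dirac mass at $(M,\bar\xi,G_u)$ thus defines a relaxed solution, with the same $u$ and $\mu$. By \eqref{enineq} and \eqref{self},
\begin{equation}\label{enmu}
\io m_0\,u(0)=\iq ML(M,\bar\xi)+|\mu| .
\end{equation}

{\bf Step 3. The source vanishes.}
The pair $(0,0)$ is a subsolution. By Lemma \ref{sub}(c), so is $(u^+,\vartheta G_u)$ for some $0\le\vartheta\le1$. We apply Lemma \ref{cross} to it, with the relaxed solution of Step 2 and $\chi=1$. As $u^+\ge0$, the right-hand side of \eqref{crossed} is now zero. Since $L\ge0$, we get
\[
\io m_0\,u(0)\le\io m_0\,(u^+)(0)\le\iq\vartheta ML(M,\bar\xi)\le\iq ML(M,\bar\xi).
\]
Comparing with \eqref{enmu} gives $\mu=0$. Hence $(u,M,\bar\xi)$ satisfies all the conditions of Definition \ref{weak}.
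\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
Let $(u,m,\xi)$ and $(\tilde u,\tm,\txi)$ be weak solutions. Lemma \ref{cross} with $\chi=1$ and the energy identities give
\[
\iq\big(mL(m,\xi)+\tm\,G_u(\txi)\big)\le0,\qquad\iq\big(\tm L(\tm,\txi)+m\,G_{\tilde u}(\xi)\big)\le0 .
\]
The sum of the two integrands is $E$. By \eqref{Epos}, $E=0$ and $m=\tm$ a.e. The two terms in \eqref{E} are then nonnegative, so both vanish. In particular,
\begin{equation}\label{both}
G_{\tilde u}(\xi)=G_u(\xi)=-L(m,\xi)\qquad\hbox{a.e. in }\{m>0\}.
\end{equation}
On this set, $\xi$ and $\txi$ both minimize $G_{\tilde u}+L(m,\cdot)$. They coincide if $L$ is strictly convex in $\zeta$.

To compare the value functions we use their maximum $u^*$, as in \cite{CGPT}. By Lemma \ref{sub}(c), $(u^*,G^*)$ is a subsolution for a convex combination $G^*$ of $G_u$ and $G_{\tilde u}$. By \eqref{both}, $mG^*(\xi)=-mL(m,\xi)$. We apply Lemma \ref{cross} twice, with the Dirac mass at $(m,\xi,G_u)$ in the role of $\tilde\pi$. For $(u^*,G^*)$ and $\chi=t$, it gives
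\[
\iq m\,u^*\le\iq t\,mL(m,\xi).
\]
For $(u,G_u)$ and $\chi=T-t$, it gives
\[
\iq m\,u\ge T\io m_0\,u(0)-\iq(T-t)\,mL(m,\xi)=\iq t\,mL(m,\xi).
\]
Therefore $u^*=u$, that is $\tilde u\le u$, a.e. in $\{m>0\}$. We conclude by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nash}]
Inequality \eqref{step1} only uses the Kolmogorov equation for $(\tm,\txi)$. We write it with $(v,\Gamma)=(u,G_u)$, $\chi=1$ and $\tilde\mu=0$. When all the $\gamma_i$ vanish, the inequality $\rho f(m)\le mf(m)+\rho f(\rho)$ gives
\[
\rho\,G_u(\zeta)\ge-C\big(e(m,\xi)+e(\rho,\zeta)\big)\qquad\hbox{for all }\rho\ge0,\ \zeta\in\A .
\]
So Fatou's lemma applies directly, and
\[
\io m_0\,u(0)\le-\iq\tm\,G_u(\txi)\le\iq\tm\,L(m,\txi).
\]
The energy identity concludes the proof.
\end{proof}

\section{Existence and uniqueness for variable coefficients}

We now assume (B), and again \eqref{norm}. Assumption (A) was used in three places only: the regularized inequality \eqref{reg}, the upper bound \eqref{duhamel}, and the identity \eqref{mean}. The next two lemmas provide the substitutes. The point is that a subsolution satisfies a linear inequality for each constant control. This controls its derivatives in all the directions in which the agents can diffuse.

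\begin{lemma}\label{energy}
Let $u\ge-1$ be smooth, with $u(T)=0$ and $\partial_tu+\cL_{\zeta^j}u\ge-g$, where $0\le g\in L^p(Q_T)$. Then
\[
\sup_t\|u(t)\|_{L^p(\Omega)}+\|\sigma_j^TDu\|_{L^p(Q_T)}\le C\big(1+\|g\|_{L^p(Q_T)}\big).
\]
\end{lemma}

\begin{proof}
The function $w=u+2\ge1$ satisfies
\[
(\partial_t+\cL_{\zeta^j})w^p\ge-p\,w^{p-1}g+p(p-1)\,w^{p-2}|\sigma_j^TDw|^2 .
\]
We integrate over $(t,T)\times\Omega$ and use that $\cL_{\zeta^j}^*1$ is bounded. The inequalities of Young and Gronwall give
\[
\sup_t\io w^p(t)+\iq w^{p-2}|\sigma_j^TDw|^2\le C\big(1+\|g\|_{L^p}^p\big).
\]
Since $p\le2$, we have $|\sigma_j^TDw|^p\le w^{p-2}|\sigma_j^TDw|^2+w^p$, and the result follows.
\end{proof}

The second lemma is a commutator estimate in the style of Friedrichs and DiPerna--Lions \cite{DL}. For the use of a bound on $\sigma^TDv$ with degenerate diffusions, see Le Bris and Lions \cite{LBL}. We write $S_\delta v=\kappa_\delta\star v$.

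\begin{lemma}\label{comm}
If $v\in\U$, then $[\cL_0,S_\delta]v$ and $[\D_i,S_\delta]v$ tend to $0$ in $L^p(Q_T)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The operators $\cL_0$ and $\D_i$ are linear combinations of the $\cL_{\zeta^j}$. Each $\cL_{\zeta^j}$ is the sum of a $C^1$ vector field and of the squares $X^2$, where $X$ runs over the columns of $\sigma_j$.

Let $X=\omega(x)\cdot D$ with $\omega\in C^1$. The operator $R_\delta=[X,S_\delta]$ has the kernel
\[
k_\delta(x,y)=(\omega(x)-\omega(y))\cdot D\kappa_\delta(x-y)+\kappa_\delta(x-y)\dive\omega(y).
\]
If $\omega\in C^2$, then $[X,R_\delta]$ has the kernel
\[
\big(\omega(x)\cdot D_x+\omega(y)\cdot D_y\big)k_\delta+k_\delta\dive\omega(y).
\]
The derivation $\omega(x)\cdot D_x+\omega(y)\cdot D_y$ maps $x-y$ to $\omega(x)-\omega(y)$, and the latter to $X\omega(x)-X\omega(y)$. Both are $O(|x-y|)$. So, with $z=x-y$, the two kernels are bounded by
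\[
C\big(|z|^2|D^2\kappa_\delta(z)|+|z|\,|D\kappa_\delta(z)|+\kappa_\delta(z)\big),
\]
whose integral is bounded in $\delta$. Hence $R_\delta$ and $[X,R_\delta]$ are uniformly bounded on $L^p(Q_T)$. They tend to zero on smooth functions, and therefore strongly on $L^p(Q_T)$.

This settles the first order term. For the squares, we write
\[
[X^2,S_\delta]v=2R_\delta(Xv)+[X,R_\delta]v,
\]
and we recall that $v$ and $Xv$ belong to $L^p(Q_T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For each $i$, either $[\D_i,S_\delta]=0$ or $\zeta_i$ is bounded on $\A$. By Lemma \ref{comm}, every subsolution therefore satisfies, in place of \eqref{reg},
\begin{equation}\label{regB}
\partial_tv_{\delta,\tau}+\cL_\zeta v_{\delta,\tau}\ge\Gamma_{\delta,\tau}(\zeta)-r^{\delta,\tau}\qquad\hbox{for all }\zeta\in\A .
\end{equation}
Here $r^{\delta,\tau}\ge0$ does not depend on $\zeta$, and tends to $0$ in $L^p(Q_T)$ as $\delta\to0$, uniformly in $\tau$. We go through the previous sections in order.

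\emph{Lemma \ref{sub}.} Part (a) is unchanged, since $\cL_\zeta^*1$ is bounded. In (b) we drop \eqref{duhamel}. The trace $v(0)$ still exists, because $v\in L^\infty(0,T;L^p)$. In (c), the error in \eqref{regB} vanishes in $L^1$ in the limit. Moreover $\sigma_j^TDv_{\delta,\tau}$ and $\sigma_j^TDv'_{\delta,\tau}$ are bounded in $L^p$, by the bound on $R_\delta$. The chain rule then shows that $\max(v,v')\in\U$.

\emph{Lemma \ref{galerkin}.} As $\gamma_i\le q-1$, we have $G_u(\zeta^j)\ge-Cf(m)$ for every $j$. We also have
\[
\|f(m)\|_{L^p}^p=\iq(1+m)^q\le C\Big(1+\iq e\Big).
\]
Lemma \ref{energy} and \eqref{apriori} thus give $\iq e\le C(1+\iq e)^{1/p}$, which bounds $\iq e$. By Lemma \ref{energy} again, $u^k$ is bounded in $L^\infty(0,T;L^p)$ and $\sigma_j^TDu^k$ is bounded in $L^p(Q_T)$. These bounds replace \eqref{upper}.

\emph{Proposition \ref{limit}.} The same bounds show that the weak limit $u$ belongs to $\U$. In place of \eqref{mean},
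\[
\iq G^k(\zeta)=-\io u^k(0)+\iq u^k\,\cL_\zeta^*1\le C_\zeta .
\]

\emph{Lemma \ref{cross}.} By Jensen's inequality, $\tilde M\in L^q(Q_T)$. The right-hand side of \eqref{step1} gains the term $\iq\chi\tilde Mr^{\delta,\tau}$. This term is bounded, which suffices for Step 2, and it tends to zero, which suffices for Step 3. The convergence $\tilde Mv_j\to\tilde Mv$ in $L^1$ now follows from H\"older's inequality.

Lemmas \ref{coerc} and \ref{point} do not involve the generators. Section 6 only uses the statements just listed. In the proof of Proposition \ref{nash}, the additional term vanishes because $\tm\in L^q(Q_T)$.
\end{proof}

\end{document}
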